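\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{fullpage}
\usepackage{tikz}

\title{A short proof of pancyclicity for Hamiltonian graphs\\ with small independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEMMA}[THM]{Lemma}

\newenvironment{pfof}[1]{\noindent{\bf Proof of #1.}}{\qed\medskip}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph is pancyclic if every integer from $3$ to $n$ is the
length of one of its cycles. Lee and Sudakov proved that a Hamiltonian graph
with independence number at most $k$ is pancyclic once $n \ge ck^{7/3}$, and
Dragani\'c, Munh\'a Correia, and Sudakov later reached the quadratic bound
conjectured by Erd\H{o}s. We give a short proof, from first principles, that
$n \ge 18k^2$ is enough for every $k$.
\end{abstract}

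\section{Introduction}

A graph on $n$ vertices is {\em Hamiltonian} if it has a cycle of length $n$,
and {\em pancyclic} if it has cycles of all the lengths $3,4,\dots,n$. Bondy
\cite{Bondy1} showed that Dirac's condition for Hamiltonicity, minimum degree
at least $n/2$, forces pancyclicity in every graph other than $K_{n/2,n/2}$.
He predicted \cite{Bondy2} that most sufficient conditions for Hamiltonicity
behave in this way. A much studied test case is the condition of Chv\'atal and
Erd\H{o}s \cite{ChEr} that the connectivity be at least the {\em independence
number} $\alpha(G)$, the largest size of a set of pairwise nonadjacent
vertices; see \cite{KeSu, DMS2, Letzter, LYZ}.

Here we assume that $G$ is Hamiltonian and that $\alpha(G) \le k$, and ask how
many vertices make it pancyclic. Erd\H{o}s \cite{Erdos} proved that $n > 4k^4$
is enough, and conjectured that the right order is $k^2$. No smaller order is
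possible. For $k \ge 3$, a ring of $k$ cliques of size $2k-2$, joined by $k$
disjoint edges, satisfies both assumptions and has no cycle of length $2k-1$.

The exponent was lowered to $3$ by Keevash and Sudakov \cite{KeSu}, to $7/3$
by Lee and Sudakov \cite{LeSu}, and to $11/5$ by Dankovics \cite{Dankovics}.
Dragani\'c, Munh\'a Correia, and Sudakov \cite{DMS} then settled the
conjecture with the asymptotically sharp bound $(2+o(1))k^2$, and noted that
their method gives a shorter proof if $2$ is replaced by a large constant. Our
aim is a still simpler proof. Since $k^{7/3} \ge k^2$, the following statement
contains the main theorem of \cite{LeSu}, with $c=18$.

\begin{THM} \label{thm_main}
Let $k$ be a positive integer. If $G$ is a Hamiltonian graph with
$\alpha(G) \le k$ and $n \ge 18k^2$ vertices, then $G$ is pancyclic.
\end{THM}

As in the earlier papers, the longest cycles are found by discarding one
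vertex at a time. The statement that does this was proved in \cite{DMS} for
$n > 2k^2+2k$.

\begin{THM} \label{thm_minusone}
If $G$ is a Hamiltonian graph with $\alpha(G) \le k$ and $n \ge 2k^2+4$
vertices, then $G$ has a cycle of length $n-1$.
\end{THM}

The shortest previous route to pancyclicity that we know of combines the path
shortening result \cite[Proposition 2.9]{DMS} with the reduction developed in
\cite{KeSu, LeSu}. We simplify both halves.

The first half needs a long sequence of overlapping chords, along which the
Hamilton cycle is rerouted. In \cite{DMS} this sequence is obtained from a
Gallai--Milgram path cover, whose edges are then regrouped into a minimal
family of such sequences. We keep the rerouting, but obtain the sequence from
one telescoping sum.

In the second half, the reduction removes vertices from the cycle one by one
while protecting two neighbors of each, so it needs a form of Theorem
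\ref{thm_minusone} that preserves a prescribed set. It then calls on two
substantial results, \cite[Theorem 1.3 and Lemma 3.2]{KeSu}. We dispense with
the protected set, the removal process, and both results. Instead we take a
smallest vertex set satisfying one linear inequality, inside an arc of the
Hamilton cycle. This set contains all the short cycles, and together with the
rest of the Hamilton cycle it gives all the cycles of medium length.

Section \ref{section_pan} splits the cycle lengths into three ranges and
derives Theorem \ref{thm_main}. The two lower ranges are handled in Section
\ref{section_structural}, and Theorem \ref{thm_minusone} is proved in Section
\ref{section_minusone}. No outside result is assumed: each borrowed argument
is credited where it appears and is given in full. We write $[a,b]$ for
$\{a,a+1,\dots,b\}$ and $\alpha(U)$ for $\alpha(G[U])$. The set $N_H[I]$
consists of $I$ and all its neighbors in $H$. The length of a path is its
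number of edges.

\section{Pancyclicity}
\label{section_pan}

Two lemmas supply the lengths that Theorem \ref{thm_minusone} does not reach.

\begin{LEMMA} \label{lemma_short}
A graph $G$ with $\alpha(G) \le k$ and at least $18k^2$ vertices has a cycle
of length $\ell$ whenever $3 \le \ell \le 4k$.
\end{LEMMA}

\begin{LEMMA} \label{lemma_medium}
A Hamiltonian graph $G$ with $\alpha(G) \le k$ and at least $18k^2$ vertices
has a cycle of length $\ell$ whenever $4k < \ell \le 2k^2+4k$.
\end{LEMMA}

\begin{pfof}{Theorem \ref{thm_main}}
The vertices of any cycle of $G$ induce a Hamiltonian graph with independence
number at most $k$. Starting from a Hamilton cycle, Theorem \ref{thm_minusone}
therefore produces cycles of lengths $n, n-1, \dots, 2k^2+3$ in turn. Lemmas
\ref{lemma_short} and \ref{lemma_medium} give every length from $3$ to
$2k^2+4k$.
\end{pfof}

\section{A structural lemma}
\label{section_structural}

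The next lemma gets connectivity and expansion from a single minimal choice.
The negative constant in (\ref{eq_dense}) plays the same role as in Mader's
proof \cite{Mader} that dense graphs have highly connected subgraphs. The use
of minimality to make independent sets expand goes back to Erd\H{o}s, Faudree,
Rousseau, and Schelp \cite{EFRS}.

\begin{LEMMA} \label{lemma_structural}
A graph $G$ with $\alpha(G) \le k$ and at least $16k^2-4k$ vertices has a
nonempty induced subgraph $H$ such that
\begin{enumerate}[(i)]
\item $H-X$ is connected for every set $X$ of at most $4k$ vertices, and
\item $|N_H[I]| \ge 12k|I|$ for every independent set $I$ of $H$. In
particular, $H$ has minimum degree at least $12k-1$.
\end{enumerate}
\end{LEMMA}
\begin{proof}
Let $H=G[U]$, where $U$ is a smallest nonempty set of vertices with
\begin{equation} \label{eq_dense}
|U| \ge 16k\,\alpha(U) - 4k.
\end{equation}
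Such a set exists because $V(G)$ satisfies the inequality.

If (i) fails, then $U \setminus X$ splits into nonempty sets $A$ and $B$ with
no edge between them, so $\alpha(A)+\alpha(B) \le \alpha(U)$. Neither $A$ nor
$B$ satisfies (\ref{eq_dense}), and we get the contradiction
\[ |U| < 4k + \big(16k\,\alpha(A)-4k\big) + \big(16k\,\alpha(B)-4k\big)
   \le 16k\,\alpha(U)-4k. \]

For (ii), we may assume $I \ne \emptyset$. The set $B = U \setminus N_H[I]$
has $\alpha(B) \le \alpha(U)-|I|$. It is either empty or violates
(\ref{eq_dense}), and in both cases $|B| \le 16k\,\alpha(B)$. Hence
$|N_H[I]| = |U|-|B| \ge 16k|I|-4k \ge 12k|I|$.
\end{proof}

For the medium lengths we use the principle of \cite[Lemma 3.2]{KeSu}: one
part of the cycle is shortened in steps of less than $2k$, and the other part
corrects the error. Our correcting part is a greedily built string of
triangles, a device also used in \cite{Nikiforov, DMS2}. Property (i) is what
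attaches it to a long path.

\medskip

\begin{pfof}{Lemma \ref{lemma_medium}}
Let $R$ be an arc of the Hamilton cycle with $16k^2-4k$ vertices, and apply
Lemma \ref{lemma_structural} to $G[V(R)]$ to obtain $H$. Let $x_0$ and $y$ be
the first and last vertices of $R$ that lie in $H$. Let $Q$ be the arc of the
Hamilton cycle from $x_0$ to $y$ that contains the vertices outside $R$. It
meets $H$ only in its ends, and its length exceeds $2k^2+4k \ge \ell$.

For $i=1,\dots,2k$, choose a triangle $x_{i-1}z_ix_i$ in $H$, where $z_i$ and
$x_i$ differ from $y$ and from all the vertices chosen before. At most $4k$
vertices are excluded, so $x_{i-1}$ has at least $8k-1>k$ available neighbors,
and two of them are adjacent, as required. Let $F$ be the set of the $4k+1$
vertices of these triangles. Each $z_i$ can be visited or skipped, so $H[F]$
contains $x_0$--$x_{2k}$ paths of all lengths in $[2k,4k]$.

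By (i), $H$ contains a path from $y$ to $x_{2k}$ that avoids
$F \setminus \{x_{2k}\}$. Appending it to $Q$ gives an $x_0$--$x_{2k}$ path of
length more than $\ell$ with no inner vertex in $F$. Among all
$x_0$--$x_{2k}$ paths of length at least $\ell-4k$ with no inner vertex in
$F$, let $P$ be a shortest one, and let $p$ be its length.

Suppose that $p > \ell-2k$. Then $p>2k$, and two of the $k+1$ vertices in
positions $0,2,\dots,2k$ on $P$ are adjacent. This edge shortens $P$ by at
least $1$ and at most $2k-1$, contrary to the choice of $P$. Thus
$\ell-p \in [2k,4k]$, and a path of length $\ell-p$ in $H[F]$ closes $P$ into
a cycle of length $\ell$.
\end{pfof}

The short lengths follow from (ii) by the breadth-first search argument of
\cite{EFRS}.

\medskip

\begin{pfof}{Lemma \ref{lemma_short}}
Take $H$ from Lemma \ref{lemma_structural} and suppose that it has no cycle of
length $\ell$. Put $r = \lfloor (\ell-1)/2 \rfloor$, so that $1 \le r < 2k$.
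Let $T$ be a breadth-first search tree of $H$, with levels $L_0, L_1, \dots$.
Draw $T$ in the plane and order each level from left to right, so that the
descendants of any vertex form an interval in each level.

We claim that for $i \le r$ there is no path $v_0 < v_1 < \dots < v_{2r}$ in
$H[L_i]$. Otherwise let $w \in L_{i-h}$ be the lowest common ancestor of
$v_0,\dots,v_{2r}$, where $1 \le h \le r$. For some $j$, the vertices $v_j$
and $v_{j+1}$ descend from different children of $w$. By the interval
property, so do $v_a$ and $v_b$ whenever $a \le j < b$. The path in $T$ from
$v_a$ to $v_b$ then has length $2h$ and no inner vertex in $L_i$. As
$1 \le \ell-2h \le 2r$, we can choose such $a$ and $b$ with $b-a=\ell-2h$.
This gives a cycle of length $\ell$, and the claim follows.

For $i \le r$, color each vertex of $L_i$ by the length of a longest
increasing path in $H[L_i]$ that ends there. By the claim, this is a proper
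coloring with at most $2r$ colors. Every edge of $H$ lies within a level or
between consecutive levels. Using separate palettes for odd and even levels,
we can therefore properly color $B_i = L_0 \cup \dots \cup L_i$ with $4r$
colors. Applying (ii) to a largest independent subset of $B_i$ now gives
\[ 4r\,\alpha(B_{i+1}) \ge |B_{i+1}| \ge 12k\,\alpha(B_i)
   \qquad (0 \le i < r). \]
Since $\alpha(B_0)=1$, Bernoulli's inequality yields
$\alpha(B_r) \ge (3k/r)^r \ge 1+3k-r > k$, a contradiction.
\end{pfof}

\section{Proof of Theorem \ref{thm_minusone}}
\label{section_minusone}

Label the vertices $0,1,\dots,n-1$ along a Hamilton cycle, and suppose that
$G$ has no cycle of length $n-1$. For $1 \le i < j \le n-2$, write $i \to j$
if $i$ is adjacent to $j+1$. This forces $j \ge i+2$, since an edge
$\{i,i+2\}$ would give a cycle missing only $i+1$. A {\em chain} is a sequence
$i_1 \to i_2 \to \dots \to i_m$ with $m \ge 1$. Chains are the special
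sequences of \cite{DMS}, and the rerouting in the next lemma is taken from
that paper.

\begin{LEMMA} \label{lemma_chain}
Every chain has at most $k$ terms.
\end{LEMMA}
\begin{proof}
We first show that if a chain leads from $i$ to $j>i$, then some cycle has
vertex set $[i,j+1]$ and passes through $j-1,j,j+1$ consecutively. If
$i \to j$, take the cycle $i,i+1,\dots,j+1,i$. When the chain is extended by a
step $j \to j'$, replace the edge $\{j,j+1\}$ of the cycle by the path
$j,\,j'+1,\,j',\,j'-1,\dots,j+1$. The new cycle has the required form, because
$j' \ge j+2$.

Deleting $j$ from this cycle leaves a path from $j-1$ to $j+1$ with vertex set
$[i,j+1] \setminus \{j\}$. Continue it from $j+1$ along the Hamilton cycle
until it reaches $i-1$. The result is a path from $j-1$ to $i-1$ through all
vertices except $j$, so its ends are not adjacent (see Figure
\ref{fig_chain}). This applies to any two terms of a chain
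$i_1 \to \dots \to i_m$. Hence $\{i_1-1,\dots,i_m-1\}$ is independent, and
$m \le k$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
  \draw[dotted] (0,0) -- (9,0);
  \draw[thick] (-0.6,0) -- (0,0);
  \draw[thick] (1,0) -- (4,0);
  \draw[thick] (5,0) -- (6,0);
  \draw[thick] (8,0) -- (9.6,0);
  \draw[thick] (1,0) to[bend left=35] (5,0);
  \draw[thick] (4,0) to[bend left=35] (8,0);
  \draw[dashed] (0,0) to[bend left=45] (6,0);
  \foreach \x in {0,...,9} {
    \fill (\x,0) circle (1.6pt);
    \node[below] at (\x,0) {$\x$};
  }
\end{tikzpicture}
\caption{Given the chain $1 \to 4 \to 7$, the edge $\{0,6\}$ would complete
the cycle $0,6,5,1,2,3,4,8,9,\dots$, which misses only $7$.}
\label{fig_chain}
\end{figure}

For $v \in [1,n-2]$, let $f(v)$ be the largest number of terms in a chain
ending at $v$. Then $f(1)=1$, and $f(v) \in [1,k]$ by Lemma \ref{lemma_chain}.
For $t \in [1,k]$, put
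\[ A_t = \{\, v \in [2,n-2] \;:\; f(v-1) \le t \le f(v) \,\}. \]
Two vertices $u,v \in A_t$ with $v \ge u+2$ cannot be adjacent. Indeed, an
edge between them would mean $u \to v-1$, and so $f(v-1) > f(u) \ge t$,
contrary to $v \in A_t$. Thus the odd elements of $A_t$ form an independent
set, as do the even ones, and $|A_t| \le 2k$.

On the other hand, each $v \in [2,n-2]$ belongs to at least $f(v)-f(v-1)+1$ of
the sets $A_t$ (trivially so if this number is not positive). Therefore
\[ 2k^2 \;\ge\; \sum_{t=1}^{k} |A_t|
   \;\ge\; \sum_{v=2}^{n-2} \big( f(v)-f(v-1)+1 \big)
   \;=\; f(n-2)-f(1)+n-3 \;\ge\; n-3. \]
This contradicts $n \ge 2k^2+4$, and Theorem \ref{thm_minusone} is proved.
\qed

\section{Concluding Remarks}

The constant $18$ was chosen for convenience, and the argument does not
recover the sharp bound $(2+o(1))k^2$ of \cite{DMS}. The proof of Lemma
\ref{lemma_medium} works unchanged for all $\ell$ with
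$4k < \ell \le n-16k^2+4k$, so chains are needed only for lengths within
$16k^2$ of $n$. Keevash and Sudakov \cite{KeSu} asked whether the conclusion
of Theorem \ref{thm_minusone} already holds for $n \ge Ck$, with $C$ an
absolute constant. As far as we know, this is still open.

\end{document}
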